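\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\HM}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\title{Stability and global minimality of the radial hedgehog\\ for the Oseen--Frank energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider the energy
\[
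E(u):=\int_B k_1(\dv u)^2+k_2(u\cdot\curl u)^2+k_3|u\times\curl u|^2\,dx
\]
of unit vector fields on the unit ball $B\subset\RR^3$ with $u=x$ on $\partial B$. The hedgehog $x/|x|$ is linearly stable exactly if $k_1\le k_2+k_3/8$, and it has been an open problem whether it is then a global minimizer. We show that there is a number $\lambda_*\in[\frac76,\infty)$ such that this is true if $k_1/k_2\le\lambda_*$, whereas for each larger ratio it fails for an interval of values of $k_3$. For all $k_1$ and $k_2$, the hedgehog is the unique minimizer once $k_3$ is large. Competitors may have arbitrary singularities. The lower bounds are obtained from the profiles of a competitor along the rays through a suitably chosen point.
\end{abstract}

\section{Introduction}

Our subject is the Oseen--Frank energy of a nematic liquid crystal,
\begin{equation*}\tag{$E$}
E(u):=\int_B \left[k_1(\dv u)^2+k_2(u\cdot\curl u)^2+k_3|u\times\curl u|^2\right]dx .
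\end{equation*}
Here $B$ is the unit ball of $\RR^3$, and $k_1,k_2,k_3>0$ are the splay, twist and bend constants. The director $u$ ranges over
\[
\cA:=\{u\in H^1(B;\Sp)\mid u=x\text{ on }\partial B\}.
\]
The radial hedgehog $u_*(x):=x/|x|$ is the basic model of a point defect. It is a critical point for all values of the constants, with $E(u_*)=16\pi k_1$. Minimizers always exist \cite{HKL}, and we ask when $u_*$ is one of them.

For equal constants, $E$ is the Dirichlet integral up to a boundary term, and $u_*$ is the unique minimizer by the theorem of Brezis, Coron and Lieb \cite{BCL}. Lin \cite{Lin} proved its minimality by means of a null Lagrangian, an argument which covers all $k_1\le k_2$; see Ou \cite{Ou}. In the opposite direction, H\'elein \cite{Hel} found that $u_*$ cannot be a minimizer unless
\begin{equation*}\label{H}\tag{$H$}
k_1\le k_2+\tfrac18k_3 .
\end{equation*}
Cohen and Taylor \cite{CT} and Kinderlehrer and Ou \cite{KO} showed that \eqref{H} is exactly the condition for a nonnegative second variation. This leaves the range $k_2<k_1\le k_2+k_3/8$, and the question whether linear stability implies global minimality there. We refer to \cite{Ball} for a survey and to \cite{AG} for numerical work.

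The closest earlier results are those of Bousquet and Lamy \cite{BL}. They establish minimality for certain constants with $k_1>k_2$. They also prove \cite[Theorem 1.2]{BL} that if $k_1\le k_2+\frac18\min\{k_2,k_3\}$, then $u_*$ is the unique minimizer among those maps in $\cA$ which are continuous in $\overline B\setminus\{0\}$. Both results rest on stability estimates for the Dirichlet integral among maps with one singularity.

Here we show that the answer to the question depends on $k_1/k_2$. The hedgehog is the unique minimizer in all of $\cA$ if
\[
k_1\le k_2+\min\{\tfrac16k_2,\tfrac18k_3\},
\]
so that \eqref{H} characterizes minimality whenever $k_1\le\frac76k_2$ or $k_3\le\frac43k_2$. It is also the unique minimizer for arbitrary $k_1,k_2$ if $k_3$ is large. On the other hand, for arbitrary $k_1,k_3$ it is not a minimizer if $k_2$ is small, so \eqref{H} is not sufficient in general. Together, these facts yield a critical ratio $\lambda_*\in[\frac76,\infty)$ up to which, and only up to which, stability and minimality are equivalent. We do not determine the value of $\lambda_*$, nor the exact threshold for $k_3$ beyond it.

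Our use of profiles along rays resembles Kr\"omer's work \cite{Kr} on scalar nonconvex problems on a ball. Instead of symmetrizing a competitor, he restricts it to every ray from the center, bounds its energy from below by the mean of the energies of these profiles, and deduces symmetry from the case of equality. In his setting the derivatives tangential to spheres can be dropped. In ours they carry the whole energy of $u_*$, and they have to be estimated by the area which $u$ covers on each sphere. On spheres about the origin this area can be small, because the defect may move or split. We therefore extend $u$ to $\RR^3$ and let it choose its own center: there is always a point about which almost every sphere covers an area of at least $4\pi$ (Lemma~\ref{center}). The proof uses the uncrossing of cuts from the theory of network flows \cite{GH,PR}. Along the rays from this point, similar lower bounds can be obtained. We note that passing from the ball to an entire solution is also a step in the recent treatment \cite{CLWY} of the Ginzburg--Landau vortex.

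The counterexample can be understood in terms of rays, too. A straight stream tube of unit flux and length $\ell$ which starts at a point needs the splay energy $4k_1/\ell$. The rays of $u_*$ have length one. A tube which narrowly misses the origin can be longer, and threading it through the other rays costs little except twist.

Section~\ref{sec2} fixes notation and rewrites the energy in a translation invariant form. Section~\ref{sec3} is devoted to the choice of the center and to the estimates along rays, collected in Theorem~\ref{rays}. The main result, Theorem~\ref{main}, is stated and proved in Section~\ref{sec4}.

\section{Preliminaries}\label{sec2}

We write $B_R(a)$ for an open ball, $\Sp$ for the unit sphere with area element $d\theta$, and $\|\cdot\|$ for the norm of $L^2(\RR^3)$. Integrals without a domain are over $\RR^3$. Given a point $a\in\RR^3$, we put
\[
r:=|x-a|,\qquad \omega:=\frac{x-a}{r},\qquad \partial_r:=\omega\cdot\nabla .
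\]
Every $u\in\cA$ is extended by $u_*$ outside $B$.

For a unit vector field $u\in H^1_{\rm loc}$, let
\[
T:=u\cdot\curl u,\qquad b:=(u\cdot\nabla)u,\qquad 2K:=(\dv u)^2-\tr\big((\nabla u)^2\big).
\]
Then $u\times\curl u=-b$, whence
\begin{equation}\label{id1}
\curl u=Tu+u\times b,\qquad (\dv u)^2+T^2+|b|^2=|\nabla u|^2+2K .
\end{equation}
The range of $\nabla u$ lies in $u^\perp$. If $M$ denotes the restriction of $\nabla u$ to this plane, then $K=\det M$ and $|\nabla u|^2=|M|^2+|b|^2$. Therefore
\begin{equation}\label{id2}
|\nabla u|^2-2K\ge|b|^2 .
\end{equation}
For $u=\omega$, we have $T=0$, $b=0$ and $|\nabla u|^2=2K=2r^{-2}$.

The space $\dot H^1:=\{v\in L^6(\RR^3;\RR^3)\mid\nabla v\in L^2\}$ is the completion of $C_c^\infty$ in the norm $\|\nabla v\|$. For $v\in\dot H^1$, we have $v/r\in L^2$ by Hardy's inequality, and integration by parts gives
\begin{equation}\label{id3}
\|\nabla v\|^2=\|\dv v\|^2+\|\curl v\|^2,\qquad \int\frac{v\cdot\partial_rv}{r}\,dx=-\frac12\|v/r\|^2 .
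\end{equation}
Let $\cX$ be the set of unit vector fields $u$ with $u-u_*\in\dot H^1$. It contains $\cA$. Since $\omega-u_*\in\dot H^1$ for every $a$, it is invariant under translations and dilations. On $\cX$ we define
\[
\cD(u):=\int\big(|\nabla u|^2-2K\big)\,dx .
\]

\begin{prop}[Reformulation of the energy]\label{reform}
Let $u\in\cX$, $a\in\RR^3$ and $v:=u-\omega$. Then
\begin{equation}\label{Dv}
\|b\|^2\le\cD(u)=\|\nabla v\|^2-2\|v/r\|^2 .
\end{equation}
If $u\in\cA$, then moreover
\begin{gather}
E(u)-E(u_*)=k_1\cD(u)-(k_1-k_2)\|T\|^2+(k_3-k_1)\|b\|^2,\label{EE}\\
\int_{B_R(a)}K\,dx=4\pi R+O(1/R)\quad\text{as }R\to\infty.\label{intK}
\end{gather}
\end{prop}

\begin{proof}
The inequality in \eqref{Dv} is \eqref{id2}. The integrand of $\cD$ is $q(\nabla u)$, where $q(G):=|G|^2-(\tr G)^2+\tr(G^2)$. Using $\nabla\omega=(I-\omega\otimes\omega)/r$ and $\omega\cdot v=-|v|^2/2$, we find
\[
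q(\nabla u)=q(\nabla v)-\frac4r\,\omega\cdot\partial_rv=q(\nabla v)+\frac4r\,v\cdot\partial_rv .
\]
Since $\int q(\nabla v)\,dx=\|\nabla v\|^2$, the identity in \eqref{Dv} follows from \eqref{id3}.

As $K$ is a sum of minors of $\nabla u$, its integral over $B$ is the same for all $u\in\cA$. By \eqref{id1}, the integrand of $E$ minus $4k_1K$ equals
\[
k_1(|\nabla u|^2-2K)-(k_1-k_2)T^2+(k_3-k_1)|b|^2 .
\]
This expression vanishes for $u_*$, which gives \eqref{EE}. Finally, for large $R$ the integral in \eqref{intK} equals
\[
\int_{B_R(a)}\frac{dx}{|x|^{2}}=\int_{\Sp}\Big(a\cdot\theta+\sqrt{R^2-|a|^2+(a\cdot\theta)^2}\Big)d\theta=4\pi R+O(1/R).\qedhere
\]
\end{proof}

\begin{rem}\label{helein}
For completeness, we recall why \eqref{H} is necessary \cite{Hel}. Take $a=0$ and $w:=f(r)\,e_3\times\omega$ with $f\in C_c^\infty(0,1)$, and let $u:=(u_*+\eps w)/|u_*+\eps w|$. Then $\dv w=0$, $\|\nabla w\|^2=\|\partial_rw\|^2+2\|w/r\|^2$, and $b=\eps(\partial_rw+w/r)+O(\eps^2)$. Hence \eqref{id3}, \eqref{Dv} and \eqref{EE} give
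\[
E(u)-E(u_*)=\eps^2\big(k_3\|\partial_rw\|^2-2(k_1-k_2)\|w/r\|^2\big)+O(\eps^3).
\]
The infimum of $\|\partial_rw\|^2/\|w/r\|^2$ over $f$ is Hardy's constant $\frac14$.
\end{rem}

\section{Properties of the profiles along rays}\label{sec3}

Fix $u\in\cA$. Given $a\in\RR^3$ and $\theta\in\Sp$, the profiles of $u$ on the corresponding ray are
\[
u_\theta(r):=u(a+r\theta),\qquad c_\theta(r):=\theta\cdot u_\theta(r),\qquad r>0 .
\]
We also write $c:=u\cdot\omega$. The first lemma shows that a particular combination of derivatives of $u$ can be integrated ray by ray.

\begin{lem}\label{profiles}
For almost every $\theta$, the profile $u_\theta$ is locally absolutely continuous on $(0,\infty)$, and $u_\theta'(r)=\partial_ru(a+r\theta)$. Moreover, $Q:=\dv u+\omega\cdot\partial_ru$ satisfies
\begin{equation}\label{intQ}
\int_{B_R(a)}\frac Qr\,dx=2\int_{\Sp}\int_0^R(rc_\theta)'\,dr\,d\theta=8\pi R+O(1/R)\quad\text{as }R\to\infty .
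\end{equation}
\end{lem}

\begin{proof}
The first assertion is \cite[Lemma 3.1]{Kr}, applied to each component of $u$ on balls about $a$. In polar coordinates,
\[
\dv u=\partial_rc+\frac{2c}r+\frac1r\dv_{\Sp}(u-c\omega),\qquad \omega\cdot\partial_ru=\partial_rc .
\]
The spherical divergence has mean zero on almost every sphere, and the first equality in \eqref{intQ} follows. The inner integral is $Rc_\theta(R)$. For large $R$ we have $u=u_*$ on $\partial B_R(a)$, so that $1-c_\theta(R)=\frac12|u_*-\omega|^2=O(R^{-2})$.
\end{proof}

The tangential derivatives will be controlled through the Jacobian field of \cite{BCL},
\[
\mathbf j(u):=\big(u\cdot(\partial_2u\times\partial_3u),\ u\cdot(\partial_3u\times\partial_1u),\ u\cdot(\partial_1u\times\partial_2u)\big).
\]
The function $J:=\mathbf j(u)\cdot\omega$ is the Jacobian determinant of the restriction of $u$ to the spheres about $a$.

\begin{lem}[Choice of the center]\label{center}
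For every $u\in\cA$, there is a point $a\in\RR^3$ such that
\begin{equation}\label{good}
\int_{\partial B_r(a)}|J|\,d\HM^2\ge4\pi\quad\text{for almost every }r>0 .
\end{equation}
\end{lem}

\begin{proof}
Suppose first that $u:\RR^3\to\Sp$ is smooth outside a finite set $Z$ and equals $u_*$ outside a compact set. Then $\dv\mathbf j=0$ outside $Z$. The flux of $\mathbf j$ through a small sphere about $z\in Z$ is $4\pi d_z$, where $d_z\in\mathbb Z$ is the degree, and $\sum_zd_z=1$. We claim that some $a\in Z$ satisfies \eqref{good}.

If not, each $z\in Z$ is the center of a ball $U_z$ such that $\partial U_z$ avoids $Z$ and $\int_{\partial U_z}|\mathbf j\cdot\nu|\,d\HM^2<4\pi$, where $\nu$ is the normal. Let $\Sigma$ be the union of these spheres. Since their centers are distinct, $\HM^2$-almost every point of $\Sigma$ lies on only one of them. Let $\mathcal R$ be the finite family of sets obtained from the balls by unions, intersections and differences. For $A\in\mathcal R$, let $[1_A]$ be the jump of the indicator function across $\Sigma$, and put
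\[
\cut(A):=\int_\Sigma\big|[1_A]\big|\,|\mathbf j\cdot\nu|\,d\HM^2 .
\]
Call $A$ \emph{light} if $\cut(A)<4\pi$. By the divergence theorem, $4\pi\big|\sum_{z\in A\cap Z}d_z\big|\le\cut(A)$. Since the degrees are integers,
\begin{equation}\label{light}
\sum_{z\in A\cap Z}d_z=0\quad\text{for every light set }A .
\end{equation}
For $A,A'\in\mathcal R$, the functions $1_{A\setminus A'}$ and $1_{A'\setminus A}$ are the positive and the negative part of $1_A-1_{A'}$. Hence
\[
\big|[1_{A\setminus A'}]\big|+\big|[1_{A'\setminus A}]\big|=\big|[1_A-1_{A'}]\big|\le\big|[1_A]\big|+\big|[1_{A'}]\big| ,
\]
and therefore
\begin{equation}\label{uncross}
\cut(A\setminus A')+\cut(A'\setminus A)\le\cut(A)+\cut(A').
\end{equation}

The balls $U_z$ are light and cover $Z$. Among all finite families of light sets covering $Z$, choose one for which $\sum_A\#(A\cap Z)$ is least. Suppose that two members $A,A'$ share a point of $Z$. By \eqref{uncross}, one of the two differences is light, say $A\setminus A'$. Replacing $A$ by it preserves the covering and lowers the sum, which is impossible. Thus each point of $Z$ lies in exactly one member. Now \eqref{light} gives $\sum_zd_z=0$, a contradiction. This proves the claim.

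For general $u\in\cA$, we use the fact that the maps in $\cA$ which are smooth on $\overline B$ except at finitely many interior points are dense in $\cA$ for the $H^1$ norm \cite{BZ}, see also \cite{BBC}. Their extensions are Lipschitz near $\partial B$, where they can be mollified and projected back to $\Sp$. This gives maps $u_n$ of the type treated above, equal to $u_*$ outside $B_2(0)$, with $u_n\to u$ in $H^1_{\rm loc}$. Along a subsequence, their centers $a_n\in\overline B$ converge to a point $a$, and $\mathbf j(u_n)\to\mathbf j(u)$ in $L^1_{\rm loc}$. For $0<r_1<r_2$, we can therefore pass to the limit in
\[
\int_{\{r_1<|x-a_n|<r_2\}}\Big|\mathbf j(u_n)\cdot\frac{x-a_n}{|x-a_n|}\Big|\,dx\ge4\pi(r_2-r_1).
\]
As $r_1$ and $r_2$ are arbitrary, \eqref{good} follows.
\end{proof}

\begin{rem}
The lemma does not say that $u$ has nonzero degree on the spheres about $a$. For degrees $1,-1,1$ at three equally spaced points on a line, none of the three points has this property. For this reason, the next estimate has to hold for both signs of $J$.
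\end{rem}

\begin{lem}\label{algebra}
Let $u\in\Sp$, let $(\omega,e,\tau)$ be a positively oriented orthonormal basis, and let $G$ be a $3\times3$ matrix with range in $u^\perp$. Put $c:=u\cdot\omega$ and $J:=u\cdot(Ge\times G\tau)$. Then for every $\mu\in\RR$,
\begin{multline}\label{alg}
6|G|^2+2|Gu|^2+(\tr G)^2\\
\ge12|J|+4\mu\,(\tr G+\omega\cdot G\omega)-4\mu^2+\tfrac56(1-|c|)^2\mu^2 .
\end{multline}
\end{lem}

\begin{proof}
Rotating $e$ and $\tau$ about $\omega$ does not change $J$, so we may assume $u=c\omega+se$ with $s\ge0$. With $n:=ce-s\omega$, the basis $(u,n,\tau)$ is orthonormal and positively oriented. Choose $\epsilon\in\{1,-1\}$ such that $|J|=\epsilon J$, and set
\begin{gather*}
\rho:=n\cdot G\omega,\qquad p:=n\cdot Ge,\qquad q:=\tau\cdot G\tau,\qquad t:=1-\epsilon c,\\
\alpha:=\tr G=-s\rho+cp+q,\qquad \beta:=\epsilon\,n\cdot Gu=\epsilon(c\rho+sp),\qquad \sigma:=\epsilon p-q .
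\end{gather*}
Then $\omega\cdot G\omega=-s\rho$ and $s^2=t(2-t)$. Since $J=pq-(\tau\cdot Ge)(n\cdot G\tau)$,
\[
|Ge|^2+|G\tau|^2-2|J|=\sigma^2+(\tau\cdot Ge+\epsilon\,n\cdot G\tau)^2\ge\sigma^2 .
\]
Consequently,
\begin{equation}\label{alg1}
6|G|^2+2|Gu|^2+(\tr G)^2-12|J|\ge\alpha^2+6\rho^2+2\beta^2+6\sigma^2 .
\end{equation}
The four variables on the right are linearly dependent:
\[
t(\alpha+\sigma)=-st\rho+\epsilon s^2p=s(\beta-\rho).
\]
It follows that $4(\alpha-s\rho)=2(2-t)\alpha-6s\rho+2s\beta-2t\sigma$. Together with $(2-t)^2+2s^2+\frac16t^2=4-\frac56t^2$, this yields the identity
\begin{multline*}
\alpha^2+6\rho^2+2\beta^2+6\sigma^2-4\mu(\alpha-s\rho)+\big(4-\tfrac56t^2\big)\mu^2\\
=\big(\alpha-(2-t)\mu\big)^2+6\big(\rho+\tfrac12s\mu\big)^2+2\big(\beta-\tfrac12s\mu\big)^2+6\big(\sigma+\tfrac16t\mu\big)^2 .
\end{multline*}
Now \eqref{alg} follows from \eqref{alg1} and $t\ge1-|c|$.
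\end{proof}

We can now estimate $u$ by its profiles.

\begin{thm}\label{rays}
Let $u\in\cA$, and let $a$ satisfy \eqref{good}. Then the following holds.
\begin{enumerate}
\item[(i)] We have
\[
\cD(u)\ge\int_{\Sp}\int_0^\infty|u_\theta'|^2r^2\,dr\,d\theta\qquad\text{and}\qquad\|\nabla(u-\omega)\|^2\le9\,\cD(u).
\]
\item[(ii)] We have
\[
7\,\cD(u)+\|b\|^2-\|T\|^2\ge\frac56\int_{\Sp}\int_0^\infty(1-|c_\theta|)^2\,dr\,d\theta .
\]
\item[(iii)] If $\cD(u)=0$, or if the left hand side in (ii) vanishes, then $u=u_*$.
\end{enumerate}
\end{thm}

\begin{rem}
On $\cA$, we have $\cD(u)=\int_B|\nabla u|^2dx-8\pi$. Thus (i) is a quantitative form of the theorem of Brezis, Coron and Lieb. Compared with the stability estimates underlying \cite{BL}, the point is that it makes no assumption on the singularities of $u$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{rays}]
By \eqref{good}, we have $\int_{B_R(a)}|J|\,dx\ge4\pi R$ for all $R$.

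\textbf{(i) The Dirichlet integral.}
We integrate the inequality $|\nabla u|^2\ge|\partial_ru|^2+2|J|$ over $B_R(a)$ and subtract twice \eqref{intK}. Letting $R\to\infty$ gives the first estimate. Each profile $u_\theta-\theta$ is bounded and is $O(1/r)$ at infinity, so the one-dimensional Hardy inequality applies to it. For $v:=u-\omega$, we obtain
\[
\|v/r\|^2=\int_{\Sp}\int_0^\infty|u_\theta-\theta|^2\,dr\,d\theta\le4\int_{\Sp}\int_0^\infty|u_\theta'|^2r^2\,dr\,d\theta\le4\,\cD(u).
\]
The second estimate now follows from \eqref{Dv}.

\textbf{(ii) The anisotropic estimate.}
By \eqref{id1} and Lemma~\ref{algebra} with $G=\nabla u$ and $\mu=1/r$,
\begin{align*}
7(|\nabla u|^2-2K)+|b|^2-T^2&=6|\nabla u|^2+2|b|^2+(\dv u)^2-16K\\
&\ge12|J|+\frac{4Q}r-\frac4{r^2}-16K+\frac56\,\frac{(1-|c|)^2}{r^2}.
\end{align*}
By \eqref{intQ} and \eqref{intK}, the integral over $B_R(a)$ of the first four terms on the right is at least
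\[
(48+32-16-64)\pi R+O(1/R)=O(1/R).
\]
Letting $R\to\infty$ proves (ii).

\textbf{(iii) Equality.}
In either case, $|c_\theta|\equiv1$ for almost every $\theta$. Since $c_\theta$ is continuous on $(0,\infty)$ and tends to $1$ at infinity, $c_\theta\equiv1$. Thus $u=\omega$, and $a=0$ because $u=u_*$ outside $B$.
\end{proof}

\section{Minimality of the hedgehog for unequal elastic constants}\label{sec4}

We begin with fields whose integral curves are straight. Their twist is transported along these lines, and none of it can come in from infinity.

\begin{prop}\label{straight}
If $u\in\cX$ and $b=0$, then $\curl u=0$.
\end{prop}

\begin{proof}
Let $v:=u-u_*$. By \eqref{id1}, $Tu=\curl u=\curl v\in L^2$. Take $\Phi\in C_c^\infty(B_R(0))$ and put $\phi_t(x):=\Phi(x+tu(x))$. This function belongs to $H^1$ and has compact support. Since $b=0$, it satisfies $\partial_t\phi_t=u\cdot\nabla\phi_t$. Hence
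\[
\frac d{dt}\int T\phi_t\,dx=\int\curl u\cdot\nabla\phi_t\,dx=0 .
\]
If $t>R$ and $\phi_t(x)\ne0$, then $|x|>t-R$ and $x\cdot u(x)<R-t<0$. The set $P:=\{x\cdot u<0\}=\{|v|^2>2\}$ has finite measure because $v\in L^6$. So $T$ is integrable on $P$, and
\[
\Big|\int T\Phi\,dx\Big|\le\max|\Phi|\int_{P\setminus B_{t-R}(0)}|T|\,dx\to0\quad\text{as }t\to\infty .
\]
Thus $T=0$.
\end{proof}

The following is our main result.

\begin{thm}\label{main}
Let $k_1,k_2,k_3>0$.
\begin{enumerate}
\item[(i)] If $k_1\le k_2+\min\{\frac16k_2,\frac18k_3\}$, then $u_*$ is the unique minimizer of $E$ in $\cA$.
\item[(ii)] For any $k_1$ and $k_2$, the same conclusion holds for all sufficiently large $k_3$.
\item[(iii)] For any $k_1$ and $k_3$, the map $u_*$ is not a minimizer if $k_2$ is sufficiently small. In particular, \eqref{H} does not imply minimality.
\end{enumerate}
\end{thm}

\begin{rem}
The competitor in (iii) is continuous away from the origin, and it equals $u_*$ near the origin and near $\partial B$. So \eqref{H} is not sufficient in the smaller class of \cite[Theorem 1.2]{BL} either.
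\end{rem}

\begin{cor}\label{threshold}
There is a convex function $\kappa:(0,\infty)\to[0,\infty)$ such that $u_*$ minimizes $E$ in $\cA$ if and only if
\[
k_3\ge k_2\,\kappa(k_1/k_2).
\]
If this inequality is strict, the minimizer is unique. Furthermore, $\kappa(\lambda)/\lambda\to\infty$ as $\lambda\to\infty$, and there is a number $\lambda_*\in[\frac76,\infty)$ such that
\[
\kappa(\lambda)=8\max\{\lambda-1,0\}\ \text{ for }\lambda\le\lambda_*,\qquad \kappa(\lambda)>8(\lambda-1)\ \text{ for }\lambda>\lambda_* .
\]
\end{cor}

\begin{proof}
Since $E$ is linear in the constants, the triples for which $u_*$ is a minimizer form a relatively closed convex cone $\mathcal M\subset(0,\infty)^3$. Increasing $k_3$ does not leave $\mathcal M$, because $u_*$ has no bend. Let $\kappa(\lambda):=\inf\{k_3\mid(\lambda,1,k_3)\in\mathcal M\}$. This function is convex, it is finite by Theorem~\ref{main}(ii), and it characterizes minimality as stated.

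By Remark~\ref{helein}, $\kappa(\lambda)\ge8\max\{\lambda-1,0\}$, with equality for $\lambda\le\frac76$ by Theorem~\ref{main}(i). If $\kappa(\lambda_n)\le C\lambda_n$ for some $C>0$ and a sequence $\lambda_n\to\infty$, then $(1,1/\lambda_n,C)\in\mathcal M$, contrary to Theorem~\ref{main}(iii). Hence $\kappa(\lambda)/\lambda\to\infty$. The nonnegative convex function $\kappa(\lambda)-8(\lambda-1)$ therefore vanishes precisely on a compact interval $[1,\lambda_*]$.

Finally, let $k_3>k_2\kappa(k_1/k_2)$ and $E(u)=E(u_*)$. Since $u_*$ is still a minimizer for a slightly smaller $k_3$, we have $b=0$. Then $T=0$ by Proposition~\ref{straight}, and $\cD(u)=0$ by \eqref{EE}. Theorem~\ref{rays}(iii) gives $u=u_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\delta:=k_1-k_2$ and $u\in\cA$. If $\delta\le0$, then \eqref{Dv} and \eqref{EE} give $E(u)-E(u_*)\ge\min\{k_1,k_3\}\cD(u)$. By Theorem~\ref{rays}(iii), we recover the known fact that $u_*$ is the unique minimizer. In the proofs of (i) and (ii), we may thus assume $\delta>0$.

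\textbf{(i) Minimality up to the stability threshold.}
We rewrite \eqref{EE} as
\begin{align*}
E(u)-E(u_*)={}&\delta\big(7\cD(u)+\|b\|^2-\|T\|^2\big)\\
&+(k_2-6\delta)\big(\cD(u)-\|b\|^2\big)+(k_3-8\delta)\|b\|^2 .
\end{align*}
All three terms are nonnegative, by the hypothesis, Theorem~\ref{rays}(ii) and \eqref{Dv}. By Theorem~\ref{rays}(iii), the first one vanishes only for $u=u_*$.

\textbf{(ii) Minimality for a large bend constant.}
We apply Proposition~\ref{bend} below with $\eps:=k_2/(2\delta)$. In view of \eqref{EE}, it gives
\[
E(u)-E(u_*)\ge\tfrac12k_2\,\cD(u)+(k_3-k_1-\delta C_\eps)\|b\|^2 .
\]
For $k_3\ge k_1+\delta C_\eps$, this is positive unless $u=u_*$.

\textbf{(iii) Loss of minimality for a small twist constant.}
The map $u$ of Proposition~\ref{twist} below does not depend on $k_2$, and its twist is square integrable. Hence $E(u)<16\pi k_1=E(u_*)$ for small $k_2$. If $k_3\ge8k_1$, then \eqref{H} holds for all $k_2>0$.
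\end{proof}

Two statements remain to be proved. The first one is a quantitative version of Proposition~\ref{straight}.

\begin{prop}\label{bend}
For every $\eps>0$, there is a constant $C_\eps$ such that
\[
\|T\|^2\le(1+\eps)\cD(u)+C_\eps\|b\|^2\quad\text{for all }u\in\cA .
\]
\end{prop}

\begin{proof}
We first derive an identity for $u\in\cX$ and $v:=u-u_*$, taking $a=0$. We have
\[
b=\partial_rv+\frac{v-(v\cdot\omega)\omega}{r}+(v\cdot\nabla)v,\qquad v\cdot\omega=-\frac{|v|^2}2 .
\]
Multiplying by $v/r$ and using \eqref{id3}, we get
\begin{equation}\label{transport}
\frac12\|v/r\|^2=\int\frac{v\cdot b}r\,dx+\frac14\int\frac{|v|^4}{r^2}\,dx-\int\frac{v\cdot(v\cdot\nabla)v}r\,dx .
\end{equation}
All integrals converge absolutely, since $|v|\le2$.

Now suppose that there are $u_n\in\cA$ with
\begin{equation}\label{contra}
\|T_n\|^2>(1+\eps)\cD(u_n)+n\|b_n\|^2 .
\end{equation}
Then $u_n\ne u_*$, so $\cD(u_n)>0$. The three quantities in \eqref{contra} are translation invariant, and each of them scales like a length. We move the center of $u_n$ given by Lemma~\ref{center} to the origin and dilate so that $\cD(u_n)=1$. The new maps, still called $u_n$, belong to $\cX$. By Theorem~\ref{rays}(i), $v_n:=u_n-u_*$ satisfies $\|\nabla v_n\|^2\le9$. Hence $\|T_n\|^2\le\|\curl v_n\|^2\le9$, and \eqref{contra} forces $\|b_n\|\to0$.

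Along a subsequence, $v_n\to v$ weakly in $\dot H^1$ and almost everywhere. The limit $u:=u_*+v$ belongs to $\cX$ and satisfies $b=0$. By Proposition~\ref{straight}, $\curl v=0$.

Next, H\"older's and Sobolev's inequalities give
\[
\int_{\{r>R\}}\frac{|v_n|^4}{r^2}\,dx\le\|v_n\|_{L^6}^4\Big(\int_{\{r>R\}}r^{-6}dx\Big)^{1/3}\le\frac CR ,
\]
with $C$ independent of $n$. Together with dominated convergence on $B_R(0)$, this shows that $v_n\otimes v_n/r\to v\otimes v/r$ strongly in $L^2$. Also, $v_n/r$ is bounded in $L^2$ and $\|b_n\|\to0$. So each term on the right of \eqref{transport} passes to the limit, and
\[
\|v_n/r\|\to\|v/r\| .
\]
By \eqref{id3}, \eqref{Dv} and \eqref{contra},
\[
\|\dv v_n\|^2-2\|v_n/r\|^2=\cD(u_n)-\|\curl v_n\|^2\le1-\|T_n\|^2<-\eps .
\]
Weak lower semicontinuity yields $\|\dv v\|^2-2\|v/r\|^2\le-\eps$. But $\curl v=0$, so the left hand side equals $\cD(u)$, which is nonnegative. This is a contradiction.
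\end{proof}

The second statement provides the competitor.

\begin{prop}\label{twist}
For all $k_1,k_3>0$, there is a map $u\in\cA$ such that
\[
E_0(u):=\int_B\left[k_1(\dv u)^2+k_3|b|^2\right]dx<16\pi k_1=E_0(u_*).
\]
It is locally Lipschitz in $\overline B\setminus\{0\}$, and it equals $u_*$ near $0$ and near $\partial B$.
\end{prop}

\begin{proof}
We write $x=(y,x_3)$ and insert a thin sheet along the unit disc $\Omega$ of the $y$-plane. For $\chi\in C_c^\infty(\Omega\setminus\{0\})$, let $e_\chi(y)$ be the vector $y/|y|$ rotated by the angle $\chi(y)$. A \emph{thickness} is a smooth function $h\ge0$ on $\overline\Omega\setminus\{0\}$ such that
\[
w:=y\cdot\nabla h-h
\]
has compact support in $\Omega\setminus\{0\}$. In other words, $h$ is homogeneous of degree one near $0$ and near $\partial\Omega$. We define
\[
\cG(\chi,h):=\int_\Omega\Big[k_1\frac{(\dv(he_\chi))^2}{h}+k_3h\,|(e_\chi\cdot\nabla)e_\chi|^2\Big]dy-4k_1\int_{\partial\Omega}h\,d\HM^1,
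\]
where the quotient is zero on $\{h=0\}$.

\emph{Step 1. There are $\chi$ and a thickness $h>0$ with $\cG(\chi,h)<0$.}
Fix $\beta\in C_c^\infty(-\frac14,\frac14)$ with $\beta(0)=1$. For small $d>0$, consider the curve
\[
\gamma:=\{(s,d\beta(s))\mid-\tfrac12\le s\le1\},
\]
oriented by increasing $s$. It avoids the origin and has length at least $\frac32$. We fix $d$ so small that the square of its curvature is less than $k_1/(3k_3)$ everywhere. The angle from $y/|y|$ to the tangent of $\gamma$ has a smooth determination which vanishes for $s\ge\frac14$. Extending it to a function $\chi\in C_c^\infty(\Omega\setminus\{0\})$, we make $\gamma$ an integral curve of $e_\chi$.

Let $X(\sigma,\varphi)$, $0\le\sigma\le\frac32$, be the integral curve of $e_\chi$ with $X(\frac32,\varphi)=(\cos\varphi,\sin\varphi)$. For a small $\varphi_0>0$, the map $X$ is a diffeomorphism of $[0,\frac32]\times[-\varphi_0,\varphi_0]$ onto a strip in $\overline\Omega\setminus\{0\}$ on which $|(e_\chi\cdot\nabla)e_\chi|^2<k_1/(3k_3)$. Its Jacobian $m>0$ satisfies $m=|X|=\sigma-\frac12$ near $\sigma=\frac32$.

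Choose $g\in C_c^\infty(-\varphi_0,\varphi_0)$ with $\int g^2\,d\varphi=1$. Choose also a smooth $f:[0,\frac32]\to[0,1]$ such that
\[
f=0\text{ near }0,\qquad f=\sigma-\tfrac12\text{ near }\tfrac32,\qquad \int_0^{3/2}f'^2\,d\sigma<\tfrac34 .
\]
This is possible because the linear function $\frac23\sigma$ gives the value $\frac23$. Define $h_0$ by
\[
m\cdot(h_0\circ X)=f(\sigma)^2g(\varphi)^2
\]
on the strip, and by zero elsewhere. Near $\partial\Omega$ we have $h_0=|y|\,g(\varphi)^2$. Thus $h_0$ is a thickness, and $\int_{\partial\Omega}h_0\,d\HM^1=1$. In the coordinates $(\sigma,\varphi)$, we have $\dv(h_0e_\chi)=m^{-1}\partial_\sigma(f^2g^2)$. Therefore
\[
\cG(\chi,h_0)\le4k_1\int_0^{3/2}f'^2\,d\sigma+\frac32\cdot\frac{k_1}3-4k_1<0 .
\]
The functional $\cG(\chi,\cdot)$ is subadditive and positively homogeneous, and $\cG(\chi,|y|)$ is finite. So $h:=h_0+\delta|y|$ has the required properties for small $\delta>0$.

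The numbers $\cG(t\chi,h)$, $0\le t\le1$, are bounded. Hence we can fix $\eta\in C_c^\infty(-1,1)$, with values in $[0,1]$ and equal to $1$ on most of the interval, such that
\begin{equation}\label{negative}
\int_{-1}^1\cG(\eta(\lambda)\chi,h)\,d\lambda<0 .
\end{equation}

\emph{Step 2. Construction of $u$.}
Let $A\subset\Omega\setminus\{0\}$ be a closed annulus about $0$ whose interior contains the supports of $\chi$ and $w$. Let $\zeta\in C_c^\infty(\RR)$ be equal to $1$ near $0$, with $A\times\supp\zeta\subset B$. For small $\eps>0$, we put $u:=u_*$ if $y\notin A$, and $u:=Y/|Y|$ if $y\in A$, where
\[
Y:=\begin{cases}
\big(e,\ \eps\lambda\,e\cdot\nabla h\big)&\text{if }x_3=\eps\lambda h(y)\text{ with }|\lambda|\le1,\\[2pt]
\big(y,\ x_3\pm\eps w(y)\zeta(x_3)\big)&\text{if }\pm x_3\ge\eps h(y),
\end{cases}
\]
and $e:=e_{\eta(\lambda)\chi}(y)$. On the surfaces $x_3=\pm\eps h$, both expressions are positive multiples of $(y,\pm\eps\,y\cdot\nabla h)$. For $y$ near $\partial A$, both are positive multiples of $x$. Thus $u$ belongs to $\cA$, has the stated regularity, and equals $u_*$ near $0$ and near $\partial B$.

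\emph{Step 3. Expansion of the energy.}
In the sheet $\{y\in A,\ |x_3|<\eps h\}$, we use the coordinates $(y,\lambda)$, in which $dx=\eps h\,dy\,d\lambda$. The field $Y$ is the push-forward of $(e,0)$. Hence $Y\cdot\nabla$ acts as $e\cdot\nabla_y$ at fixed $\lambda$, and $\dv Y=h^{-1}\dv_y(he)$. Since $|Y|^2=1+\eps^2\lambda^2(e\cdot\nabla h)^2$, we obtain, uniformly in the sheet,
\[
\dv u=\frac{\dv_y(he)}h+O(\eps^2),\qquad |b|^2=|(e\cdot\nabla_y)e|^2+O(\eps^2).
\]
The contribution of the sheet to $E_0(u)-E_0(u_*)$ is therefore
\[
\eps\int_{-1}^1\int_A\Big[k_1\frac{(\dv_y(he))^2}h+k_3h\,|(e\cdot\nabla_y)e|^2-\frac{4k_1h}{|y|^2}\Big]dy\,d\lambda+O(\eps^2).
\]

In the regions $\{\pm x_3>\eps h\}$, we have $u=u_*+\eps\psi_\pm+O(\eps^2)$ in $C^1$, where
\[
\psi_\pm:=\pm\frac{w\zeta}{|x|}\big(e_3-(e_3\cdot u_*)u_*\big).
\]
Thus $|b|^2=O(\eps^2)$ there. As $\psi_\pm\cdot x=0$, we also have
\[
(\dv u)^2-(\dv u_*)^2=\frac{4\eps}{|x|}\dv\psi_\pm+O(\eps^2)=4\eps\dv\frac{\psi_\pm}{|x|}+O(\eps^2).
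\]
Replacing the two regions by the half balls $\{\pm x_3>0\}$ causes an error $O(\eps^2)$. By the divergence theorem, each region then contributes $-4\eps k_1\int_Aw|y|^{-2}dy+O(\eps^2)$.

We add the three contributions and use $h+w=y\cdot\nabla h$. This gives
\begin{multline*}
E_0(u)-E_0(u_*)\\
=\eps\int_{-1}^1\int_A\Big[k_1\frac{(\dv_y(he))^2}h+k_3h\,|(e\cdot\nabla_y)e|^2-4k_1\frac{y\cdot\nabla h}{|y|^2}\Big]dy\,d\lambda+O(\eps^2).
\end{multline*}
The bracket vanishes in $\Omega\setminus A$, where $e=y/|y|$ and $y\cdot\nabla h=h$. So $A$ may be replaced by $\Omega$. In polar coordinates, $\int_\Omega|y|^{-2}\,y\cdot\nabla h\,dy=\int_{\partial\Omega}h\,d\HM^1$. We conclude that
\[
E_0(u)-E_0(u_*)=\eps\int_{-1}^1\cG(\eta(\lambda)\chi,h)\,d\lambda+O(\eps^2).
\]
By \eqref{negative}, this is negative for small $\eps$.
\end{proof}

\end{document}
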